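\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ri}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Affine pavings for split affine Springer fibers]{Affine pavings for split
affine Springer fibers: type $B_2$, type $G_2$, and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E67; 14M15}

\begin{abstract}
Lucarelli paved the affine Springer fibers of all split elements of $PGL(3)$ by
torus-stable affine spaces. This paper decides, for every complex simple adjoint
group other than $PGL(5)$, whether such pavings always exist. They do in types
$A_1$, $A_2$, $A_3$ and $B_2$, and in no other of these types. The pavings in type
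$B_2$ are constructed over an arbitrary field.
\end{abstract}

\maketitle
\section*{}

Fix a field $k$ and put $F=k((\pi))$ and $\ri=k[[\pi]]$. Let $G$ be a split adjoint
semisimple group over $k$, with split maximal torus $A$, and let $K=G(\ri)$ and
$X=G(F)/K$. A regular element $\gamma\in A(\ri)$ has the affine Springer fiber
\cite{KL88}
\[ X^{\gamma}=\{x\in X:\gamma x=x\}. \]
For $G=PGL_3$, Lucarelli \cite{Luc03} paved every $X^\gamma$ by affine spaces that
are stable under $A(\ri)$. We ask which groups can take the place of $PGL_3$.

\begin{maintheorem}\leavevmode
\begin{itemize}
\item[(a)] Suppose each simple factor of $G$ has type $A_1$, $A_2$, $A_3$ or $B_2$.
Then for every field $k$ and every regular $\gamma\in A(\ri)$, the fiber $X^\gamma$
has an affine paving with $A(\ri)$-stable cells.
\item[(b)] Suppose $k=\CC$ and $G$ has a factor of type $G_2$. Then for some regular
$\gamma\in A(\ri)$, the fiber $X^\gamma$ has no affine paving with $A(\CC)$-stable cells.
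\item[(c)] Suppose $k=\CC$ and $G$ has a factor whose type is not
$A_1,A_2,A_3,A_4,B_2$ or $G_2$. Then for some regular $\gamma\in A(\ri)$, the fiber
$X^\gamma$ has no affine paving at all.
\end{itemize}
\end{maintheorem}

Theorems \ref{thmA}--\ref{thmC} give the three parts in precise form. In type $B_2$ we
exhaust $X$ by rectangles whose sides differ by an amount read off from $\gamma$.
In type $G_2$ we observe that a torus-stable paving orders the cocharacter lattice, and we
show that a certain rhombus can have no earliest translate. The remaining groups
are excluded by odd homology.

Goresky, Kottwitz and MacPherson \cite{GKM06} obtained affine pavings in all types when
$\gamma$ is split and all its root valuations are equal. Without that condition,
pavings were found by Lucarelli for $PGL_3$ and by Chen \cite{Che14} for $GL_4$.
The type $A$ cases of (a) are therefore not new. We include a short proof of them, to
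have an arbitrary field and $A(\ri)$-stable cells. The idea of peeling off
one face of a polytope at a time comes from these two papers. To our knowledge type $B_2$
of (a) and part (b) are new. For (c) we use the description of equivariant
homology in \cite{GKM04}, as reformulated by Kivinen \cite{Kiv20} and Turner \cite{Tur23},
and blow-ups modelled on those of Haiman \cite{Hai01}. The final count is a form of Burch's
inequality \cite{Bur72}. Excess dimension in Hilbert schemes is also the source of the
odd classes in link homology found by Su \cite{Su26}.

We have not been able to settle type $A_4$ in either direction. It is the only
simple type left undecided. We also do not know whether the fibers in (b) have pavings that
are not torus-stable.

\section{Notation, Conventions, \& Precise Form of the Main Theorem}

Write $v$ for the valuation of $F$, $T$ for the constant torus $A(k)$, and $\Lambda=X_*(A)$.
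For $\lambda\in\Lambda$ let $[\lambda]=\pi^{-\lambda}K$. These are the torus-fixed points of $X$.
A root $\alpha$ has a root subgroup $u_\alpha$ and a valuation
\[ r(\alpha)=v(\alpha(\gamma)-1), \]
which is finite because $\gamma$ is regular. All varieties are reduced.

The lattice $\Lambda$ permutes the components of $X$ transitively and commutes with $A(\ri)$, so it
is enough to pave one component. We identify that component with the affine Grassmannian of the simply
connected cover. In types $A$ and $B_2=C_2$ it is a space of lattices.

An \emph{affine paving} is an increasing sequence of projective subvarieties, starting from the
empty set and eventually containing any given projective subvariety, whose successive differences
(the \emph{cells}) are affine spaces.

\begin{theorem}\label{thmA}
Let $G$ be simple of type $A_1$, $A_2$, $A_3$ or $B_2$. Then $X^\gamma$ has an affine
paving with $A(\ri)$-stable cells. In type $B_2$ it is obtained by intersecting $X^\gamma$
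with an affine paving of $X$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $k=\CC$, let $G$ have type $G_2$, and let $\beta$ be a long root. Suppose that
$r(\pm\beta)=n$, that $r=m$ on all other roots, and that for some integer $b\ge1$
\[ 6b\le m<8b, \qquad n>m+4b. \]
Then $X^\gamma$ has no affine paving with $T$-stable cells.
\end{theorem}

The hypothesis holds for $(m,n)=(6,11)$, and whenever $m\ge18$ and $n\ge 2m$.

\begin{theorem}\label{thmC}
Let $k=\CC$. Let $\Psi$ be the root system of a Levi subgroup of $G$, and let $B\subset\Psi$, where in the
usual coordinates one of the following holds.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
Case & Type of $\Psi$ & $B$\\ \hline
{\rm(A)} & $A_5$ & $\{\epsilon_1-\epsilon_2,\ \epsilon_3-\epsilon_4\}$\\ \hline
{\rm(B)} & $B_3$ or $C_3$ & $\{\epsilon_1\}$ or $\{2\epsilon_1\}$\\ \hline
{\rm(D)} & $D_4$ & $\{\epsilon_1-\epsilon_2\}$\\ \hline
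\end{tabular}
\end{center}
Suppose $r=2N$ on $\pm B$ and $r=N$ on the rest of $\Psi$. If $N$ is large enough, then
$H_i(X^\gamma,\CC)\ne0$ for some odd $i$.
\end{theorem}

These statements imply the Main Theorem. A product of paved spaces is paved, which gives (a).
Elements as in Theorems \ref{thmB} and \ref{thmC} exist: take
$\exp(\pi^mz+\pi^nz')$ or $\exp(\pi^Nz+\pi^{2N}z')$, with $z'$ regular and $z$ generic in the
kernel of $\beta$ or of $B$. For (b), take $r=0$ on the other simple factors, so that their fibers are
discrete. For (c), every irreducible root system outside the stated list has a Levi subsystem
of type $A_5$, $B_3$, $C_3$ or $D_4$, and a paved space has no odd homology.

\section{Understanding Rank One}

\subsection{Boxes \& Kernels}

For $p\in(\ZZ\cup\{\infty\})^n$ put $\Omega_p=\bigoplus\pi^{p_j}\ri e_j\subset F^n$. If $p$ is finite, the
\emph{box} $\mathcal{B}(p,q)$ is the projective variety of lattices $L$ of a prescribed volume with
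$\Omega_q\subset L\subset\Omega_p$. Its \emph{widths} are $d_j=q_j-p_j$.

\begin{lemma}\label{kernel}
Let $\gamma\in GL_2(\ri)$ be diagonal, and let $\theta\in\ri[\gamma]$ be invertible over $F$. Let
$\mathcal{B}=\mathcal{B}(p,q)$ be a box in $F^2$ and $\Omega=\Omega_p$. Then
\[ \{(L',w): L'\in\mathcal{B}^\gamma,\ w\in\Omega/L',\ \theta w=0\} \]
is paved by affine spaces. The cells are the nonempty preimages of the orbits of any Iwahori subgroup that
fixes $\theta\Omega$ and contains the diagonal matrices of $GL_2(\ri)$.
\end{lemma}

\begin{proof}
The orbits can be listed so that initial unions are closed. Each one consists of the lattices
$\pi^{-\lambda}u_\alpha(x)\ri^2$ with $x\in\pi^{-e}\ri/\ri$, for some $\lambda$, some $e$ and one of the
two roots $\alpha$. Unless it never holds, membership in $\mathcal{B}^\gamma$ is a lower bound on $v(x)$. So
each orbit meets $\mathcal{B}^\gamma$ in an affine space or not at all.

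The kernel of $\theta$ on $\Omega/L'$ has the dimension of the cokernel, namely
\[ \dim\Omega/\theta\Omega-\dim\,(L'+\theta\Omega)/\theta\Omega. \]
This is constant on each orbit. Each preimage is thus a vector bundle over an affine space, and
it is trivial by the Quillen--Suslin theorem.
\end{proof}

\subsection{Lines \& Intervals}\label{lines}

In this subsection $k=\CC$. Let $\alpha$ be a root, $r=r(\alpha)$, and $T_\alpha=(\ker\alpha)^\circ$.
The fixed locus $X^{T_\alpha}$ is the affine Grassmannian of a Levi subgroup of semisimple rank one.
It has one component for each \emph{line} $\lambda+\ZZ\alpha^\vee$, and each component is the space of lattices
of fixed volume in $F^2$. Fix a line, and let $Y$ be the $\gamma$-fixed part of its component.

An \emph{interval} $I=\{\lambda,\dots,\lambda+d\alpha^\vee\}$ of length $d$ is the set of $T$-fixed points of a
box $X_I$. This box is a translate of the irreducible $d$-dimensional variety of sublattices of colength $d$
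in $\ri^2$. Put $Y_I=X_I\cap Y$. Then
\begin{equation}\label{cell}
Y_I\setminus Y_{I\setminus\{\lambda\}}=\{\pi^{-\lambda}u_\alpha(x)K: x\in\pi^{-\min(d,r)}\ri/\ri\},
\end{equation}
and likewise at the other end with $-\alpha$. Adding endpoints one at a time paves $Y$ by cells of dimensions
$0,1,\dots,r,r,\dots$. Hence the irreducible components of $Y$ are the $X_I$ of length $r$. For $d<r$
the group $H_{2d}(Y,\ZZ)\cong\ZZ$ is generated by any $X_I$ of length $d$.

Identify the line with $\ZZ$, and let $Z\subset Y$ be an irreducible $T$-stable projective variety of dimension $d$. By
localization \cite{Bri00}, its equivariant class is $\alpha^{-d}\sum c_\nu[\nu]$. The sum runs over
the fixed points of $Z$, the $c_\nu$ are rational, and $c_\nu=\pm1$ where $Z$ is smooth. Up to a twist by a character,
an ample line bundle has weight proportional to $\nu\alpha$ at $[\nu]$. So $\sum c_\nu\nu^i=0$ for $i<d$, and
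$|\sum c_\nu\nu^d|$ is the degree of $Z$, suitably normalized.

Suppose the fixed points of $Z$ lie in a set $\Sigma$ of $d+1$ points, and $Z$ is smooth at $\mu\in\Sigma$.
Pairing the $c_\nu$ with the monic polynomial whose roots are $\Sigma\setminus\{\mu\}$ gives
\begin{equation}\label{degree}
\deg Z=\prod_{\nu\in\Sigma\setminus\{\mu\}}|\mu-\nu|.
\end{equation}
For $Z=X_I$ the same relations determine all the $c_\nu$. Writing $e^\lambda$ for the class of $[\lambda]$, we get
\begin{equation}\label{class}
[X_I]=\pm\,\alpha^{-d}e^{\lambda}(1-e^{\alpha^\vee})^d .
\end{equation}

\section{Construction of the Pavings}

This section proves Theorem \ref{thmA}. Every condition used to define a cell is
invariant under $A(\ri)$, so stability needs no further comment.

\subsection{Type $B_2$}

Give $F^4$ a symplectic basis $e_{\pm1},e_{\pm2}$, and let $X$ now denote the space of self-dual lattices. Lift $\gamma$ to a
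diagonal matrix with unit entries $u_i$ satisfying $u_1u_{-1}=u_2u_{-2}$, and put $n_i=v(u_i-u_{-i})$.
For $a\in\ZZ^4$ define
\[ X(a)=\Bigl\{L\in X: L\subset\bigoplus\pi^{-a_i}\ri e_i\Bigr\},\qquad d_i=a_i+a_{-i}. \]
This variety is projective, and it is empty if some $d_i$ is negative.

Start from an $a$ with $d_1<0$ and $d_1-n_1=d_2-n_2$. Increase $a_1,a_2,a_{-1},a_{-2},a_1,\dots$ by one
in turn. The resulting varieties exhaust $X$. Just after $a_i$ has been increased we have
\begin{equation}\label{balance}
d_i-n_i\ge d_j-n_j \qquad (j\ne\pm i).
\end{equation}
It is enough to pave $D^\gamma$, where $D$ is the set of lattices added at this step.

\subsubsection{Coordinates on $D$}

We may assume $d_i,d_j\ge0$ and $\langle e_i,e_{-i}\rangle=1$. After a translation we may also assume $a_i=0$. Put
$\Omega=\pi^{-a_j}\ri e_j\oplus\pi^{-a_{-j}}\ri e_{-j}$. A lattice $L\in X(a)$ lies in $D$ when its
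$i$-th coordinate maps onto $\ri$. By self-duality such a lattice is spanned by
\[ g=e_i+w+ze_{-i},\qquad \tilde y=y-\langle w,y\rangle e_{-i}\quad(y\in L'),\qquad e_{-i}, \]
where $L'$ is a self-dual lattice in $Fe_j\oplus Fe_{-j}$. The lattice $L$ determines $L'$ and the class of $w$ modulo
$L'$. Once $w$ is chosen in its class, $L$ determines $z$ modulo $\ri$. The same holds in families, so these are
algebraic coordinates. The condition $L\in X(a)$ reads
\begin{equation}\label{inD}
L'\subset\Omega,\qquad w\in\Omega,\qquad \pi^{d_i}w\in L',\qquad z\in\pi^{-d_i}\ri .
\end{equation}
Dualizing the first inclusion gives $\pi^{d_j}\Omega\subset L'$.

\subsubsection{The Fixed Point Conditions}

The lattice $L$ is fixed by $\gamma$ if and only if
\begin{equation}\label{fixed}
\gamma L'=L',\qquad(\gamma-u_i)w\in L',\qquad (u_i-u_{-i})z\equiv\langle w,\gamma w\rangle \bmod\ri .
\end{equation}
Indeed, the last two conditions say that $\gamma g-u_ig\in L$. Moreover $\gamma\tilde y\in L$ means that
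$\gamma y\in L'$ and that
\[ \langle w,\gamma y\rangle-u_{-i}\langle w,y\rangle=-u_i^{-1}\langle(\gamma-u_i)w,\gamma y\rangle \]
is integral. This follows from the first two conditions.

The quadratic equation in \eqref{fixed} puts no constraint on $w\in\Omega$, because by \eqref{balance}
\[ z_0(w):=\frac{\langle w,\gamma w\rangle}{u_i-u_{-i}}\in\pi^{n_j-d_j-n_i}\ri\subset\pi^{-d_i}\ri . \]
So $z-z_0(w)$ ranges freely over $\pi^{-\min(d_i,n_i)}\ri/\ri$.

\subsubsection{The Conditions on $w$}

It remains to require that both $\pi^{d_i}$ and $\gamma-u_i$ kill $w\in\Omega/L'$. We show that this amounts to one
condition $\theta w=0$, with $\theta$ independent of $L'$.

If $n_i\ge n_j$, then $d_i\ge d_j$ by \eqref{balance}, so $\pi^{d_i}$ kills $\Omega/L'$. Take $\theta=\gamma-u_i$.

Now let $n_i<n_j$ and $s=v(u_i-u_j)$. The identity
\[ u_i(u_i-u_{-i})=(u_i-u_j)(u_i+u_j)+u_j(u_j-u_{-j}) \]
gives $s\le n_i$. Note also that $(\gamma-u_j)\Omega\subset\pi^{n_j}\Omega$. There are two cases.
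\begin{itemize}
\item Suppose $d_i\ge n_i$. If $(\gamma-u_i)w\in L'$, then $\pi^sw\in L'+\pi^{n_j}\Omega$. Since $d_i-s+n_j\ge d_j$,
it follows that $\pi^{d_i}w\in L'$. Take $\theta=\gamma-u_i$.
\item Suppose $d_i<n_i$. Then $d_j<n_j$, so $\gamma$ acts on $\Omega/L'$ as the scalar $u_j$. Take
$\theta=\pi^{\min(d_i,s)}$.
\end{itemize}

Lemma \ref{kernel} now paves the space of pairs $(L',w)$. Over each cell we can lift $w$ polynomially to $\Omega$,
and then $z-z_0(w)$ supplies the remaining affine coordinates. This paves $D^\gamma$.

The same Iwahori orbits pave $D$ itself. By \eqref{inD}, we only need the kernel of $\pi^{d_i}$ on $\Omega/L'$ to have
constant dimension along each orbit. If $n_i\ge n_j$, the kernel is all of $\Omega/L'$. If $n_i<n_j$, then $\theta\Omega$ is a
scalar multiple of $\Omega$, so the Iwahori subgroup fixes $\Omega$. This proves Theorem \ref{thmA} in type $B_2$. \qed

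\subsection{Types $A_1$, $A_2$ \& $A_3$}

Let $\gamma=\mathrm{diag}(u_1,\dots,u_n)$. Call an index $j$ \emph{free} for a box if $d_j=\infty$, or if some
$f\in\ri[x]$ has $v(f(u_j))=d_j$ and $v(f(u_l))\ge d_l$ for all $l$. In a nonempty box an index of largest width is free.

\begin{lemma}\label{face}
Let $j$ be free, and let primes denote omission of the $j$-th coordinate. The lattices lost from
$\mathcal{B}(p,q)^\gamma$ when $p_j$ increases by one correspond to the pairs $(L',w)$ with
\[ L'\in\mathcal{B}(p',q')^\gamma,\qquad w\in\Omega_{p'}/L',\qquad(\gamma-u_j)w=0 . \]
\end{lemma}

\begin{proof}
Such a lattice is $L'+\ri(\pi^{p_j}e_j+w)$. The conditions on $(L',w)$ are the stated ones together with
$\pi^{d_j}w\in L'$. The last is automatic, since modulo $L'$ we have
$f(u_j)w\equiv f(\gamma)w\in\Omega_{q'}\subset L'$.
\end{proof}

For $n=3$, Lemma \ref{kernel} paves the lost set. By duality it also paves the set lost when $q_j$ decreases by one
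at a free index. The boxes $\mathcal{B}(p,\infty)$ exhaust the lattices of given volume, so this settles $n=3$.
The case $n=2$ is Lemma \ref{kernel} with $\theta=1$.

For $n=4$ use the same exhaustion. After a translation and a renumbering, we must pave the pairs $(L',w)$
in which $L'\subset\ri^3$ is $\gamma$-fixed of given volume and $w\in\ri^3/L'$ is killed by $\gamma-u_4$. Put
$c_j=v(u_j-u_4)$. The space of $w$ has dimension $c_1+c_2+c_3-\delta(L')$, where
\[ \delta(L')=\dim\,(L'+\Omega_c)/\Omega_c . \]
It therefore suffices to pave the space of $L'$ so that $\delta$ is constant on cells.

Let $\mu_1\le\mu_2\le\mu_3$ be the elementary divisors of $L'$ relative to $\Omega_c$. Their sum $\nu$ is fixed, and
$\delta=\max(0,-\mu_1,\mu_3-\nu,-\nu)$. Hence for $e\ge e_0=\max(0,-\nu)$ the locus $\delta\le e$ is the box with
\[ p_j=\max(0,c_j-e),\qquad q_j=c_j+e+\nu,\qquad d_j=e+\nu+\min(e,c_j). \]

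Suppose a box has $d_l\le s+\min(e,c_l)$ for all $l$, with equality at $j$ and with $s\ge0$. Then $j$ is free: take
$f=\pi^{s+e}$ if $c_j\ge e$, and $f=\pi^s(x-u_4)$ otherwise. To pass from $e>e_0$ to $e-1$, first decrease the three
$q_j$ one at a time, using $s=e+\nu$. Then increase the $p_j$ with $c_j\ge e$ one at a time, using $s=e+\nu-1$.
Every step is at a free index, so the locus $\delta=e$ is paved. Finally, empty the box $\delta=e_0$ by steps
at indices of largest width. This completes the proof of Theorem \ref{thmA}. \qed

\section{The Obstruction in Type $G_2$}

Let $\gamma$ be as in Theorem \ref{thmB}, and suppose $X^\gamma$ has an affine paving with $T$-stable cells.

\subsection{The Order Defined by a Paving}

The fixed locus of a torus acting on an affine space is smooth and affine, and by Smith theory it has the integral
homology of a point \cite[Ch.~III]{Bre72}. In particular each cell contains exactly one $[\lambda]$. So the paving
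defines a well-ordering $\prec$ of $\Lambda$. Let $Z_\lambda$ be the union of the cells up to and including that of
$[\lambda]$. It is projective and $T$-stable, and it is smooth at $[\lambda]$.

\begin{lemma}\label{interval}
In the notation of section \ref{lines}, $Z_\lambda\cap Y$ is empty or equal to $Y_I$ for an interval $I$.
In particular, a point strictly between two points of a line precedes the later of the two.
\end{lemma}

\begin{proof}
Call the nonempty intersections of cells with $Y$ \emph{pieces}. Each piece is the $T_\alpha$-fixed locus of a cell, so its
Borel--Moore homology is $\ZZ$, in top degree. Hence the closures of the pieces form a basis of
$H_*(Y,\ZZ)$. For each $d<r$ there is thus exactly one piece of dimension $d$, and its closure has degree $d!$ by \eqref{degree}
applied to an interval.

The first piece is a point. Suppose the first $j$ pieces make up $Y_I$, where $I$ has $j$ points. Let $C$ be the next piece, with
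dimension $d$ and fixed point $\mu$. The dimensions below $\min(j,r)$ have been used, so $d\ge\min(j,r)\ge1$. Since $C$ is affine,
$\overline C\setminus C\subset Y_I$ has dimension $d-1$, so $d\le j$. Therefore $d=\min(j,r)$.

If $d=r$, then $\overline C$ is an irreducible component $X_J$ with $\mu\in J\subset I\cup\{\mu\}$. If $d=j<r$, then
\eqref{degree} gives $\prod_{\nu\in I}|\mu-\nu|=j!$. So $\mu$ is adjacent to $I$, and $\overline C=X_{I\cup\{\mu\}}$ by dimension.
In both cases $I\cup\{\mu\}$ is an interval and $Y_I\cup C=Y_{I\cup\{\mu\}}$.
\end{proof}

Translating the paving by $\Lambda$ gives another paving, so we state the next lemma at $\lambda=0$.

\begin{lemma}\label{pair}
Let $\alpha,\alpha'$ be linearly independent roots, and let $0<j\le r(\alpha)$ and $0<j'\le r(\alpha')$. If
$j\alpha^\vee\prec0$ and $j'\alpha'^\vee\prec0$, then $Z_0$ contains a point
\[ u_\alpha(\pi^{-j})\,u_{\alpha'}(\pi^{-j'})\,uK, \]
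where $u$ is a product of root elements for roots $i\alpha+i'\alpha'$ with $i,i'\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{interval} and \eqref{cell}, $Z_0$ contains the curves $u_\alpha(x\pi^{-j})K$ and
$u_{\alpha'}(x'\pi^{-j'})K$, where $x,x'\in\CC$. Let $T$ act on $\CC^2$ with weights $\alpha,\alpha'$. The formal neighborhood of the smooth
point $[0]\in Z_0$ is equivariantly isomorphic to that of the origin in its tangent space. So there is an
equivariant formal map $\phi$ from $(\CC^2,0)$ to $(Z_0,[0])$ whose partial derivatives are the tangent vectors of the two curves.

The kernel $G^-$ of $G(\CC[\pi^{-1}])\to G(\CC)$ is an open neighborhood of $[0]$ in $X$, and $Z_0\cap G^-$ is affine. Since
$\alpha$ and $\alpha'$ are independent, each weight vector in its coordinate ring pulls back to a multiple of a monomial. Hence $\phi$ extends
to a morphism $\CC^2\to Z_0\cap G^-$.

Choose a regular cocharacter that is positive on $\alpha$ and $\alpha'$. It contracts $\CC^2$ to $0$, so $\phi$ takes values in
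the corresponding maximal unipotent subgroup. Write $\phi$ as a product of root elements, beginning with $\alpha$ and $\alpha'$. By
equivariance only roots $i\alpha+i'\alpha'$ with integers $i,i'\ge0$ occur, and the first two coordinates are $x\pi^{-j}$ and $x'\pi^{-j'}$.
Take the point $\phi(1,1)$.
\end{proof}

If $\alpha\perp\alpha'$, then $u=1$ and the two copies of $SL_2$ commute. A limit point of the $T$-orbit then gives
\begin{equation}\label{rectangle}
j\alpha^\vee+j'\alpha'^\vee\prec0 .
\end{equation}

\subsection{Two Short Roots}

Now let $\alpha,\alpha'$ be short roots at an angle of $60^\circ$, and let $\delta=\alpha+\alpha'$. The point of Lemma \ref{pair} is $gK$ with
\[ g=u_\alpha(p)u_{\alpha'}(q)u_\delta(w),\qquad p=\pi^{-j},\quad q=\pi^{-j'}. \]
Normalize the root vectors so that $[E_\alpha,E_{\alpha'}]=3E_\delta$. Then
\begin{multline*}
g^{-1}\gamma g\gamma^{-1}=u_\alpha\bigl((\alpha(\gamma)-1)p\bigr)\,u_{\alpha'}\bigl((\alpha'(\gamma)-1)q\bigr)\\
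\times u_\delta\bigl((\delta(\gamma)-1)w+3(\alpha(\gamma)-1)pq\bigr).
\end{multline*}
This element lies in $K$. If $j+j'>m$, the term $(\alpha(\gamma)-1)pq$ is not integral, and so
\begin{equation}\label{w}
w\in-3\,\frac{\alpha(\gamma)-1}{\delta(\gamma)-1}\,pq\,(1+\pi\ri).
\end{equation}

To find limit points of the $T$-orbit of $gK$ we use the seven-dimensional representation. It has a weight basis in which
\[ E_\alpha:\ f_{-\alpha}\mapsto f_0,\quad f_0\mapsto2f_\alpha,\quad f_{-\alpha'}\mapsto f_{\alpha-\alpha'},\quad
f_{\alpha'-\alpha}\mapsto-f_{\alpha'}, \]
and the same holds with $\alpha$ and $\alpha'$ exchanged. Thus $E_\delta f_{-\alpha'}=f_\alpha$ and $E_\delta f_{-\alpha}=-f_{\alpha'}$.
Four rows of the matrix of $g$ are as follows.
\[
\begin{array}{c|ccccccc}
 &\alpha&\alpha'&0&\alpha-\alpha'&\alpha'-\alpha&-\alpha'&-\alpha\\ \hline
\alpha&1&0&2p&-q&0&w+2pq&p^2\\
\alpha'&0&1&2q&0&-p&q^2&-w-pq\\
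\alpha-\alpha'&0&0&0&1&0&p&0\\
\alpha'-\alpha&0&0&0&0&1&0&q
\end{array}
\]

Let $\omega_1,\omega_2$ be short roots at an angle of $60^\circ$. They are the two lowest weights, in this order, for some Borel
subgroup. Let $U$ be its unipotent radical, and write $g\in U(F)\pi^{-\mu}K$. Then $[\mu]$ is a limit point of the $T$-orbit of $gK$,
so $\mu\preceq0$. The two numbers
\begin{equation}\label{rows}
\begin{aligned}
\omega_1(\mu)&=\text{largest pole order in row }\omega_1,\\
(\omega_1+\omega_2)(\mu)&=\text{largest pole order of a $2\times2$ minor of rows }\omega_1,\omega_2
\end{aligned}
\end{equation}
determine $\mu$. These formulas hold because the right sides are invariant under $U(F)$ on the left and $K$ on the right.

Up to constants, the nonzero minors of rows $\alpha$ and $\alpha-\alpha'$ are $1,p,p^2,p^3$ and $w+3pq$.
Those of rows $\alpha'$ and $\alpha'-\alpha$ are $1,q,q^2,q^3$ and $w$.

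\subsection{The Earliest Rhombus}

Write $\beta=a-a'$, where $a,a'$ are short roots at an angle of $120^\circ$. Up to sign, the other roots are the short root
$\sigma=a+a'$ and the long roots $c=a+\sigma$ and $c'=a'+\sigma$. We have $a\perp c'$ and $a'\perp c$. In the coordinates
$(\beta(\mu),\sigma(\mu))$ on $\Lambda$ the coroots are:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\beta^\vee$&$a^\vee$&$c^\vee$&$\sigma^\vee$&$c'^\vee$&$a'^\vee$\\ \hline
$(2,0)$&$(3,1)$&$(1,1)$&$(0,2)$&$(-1,1)$&$(-3,1)$\\ \hline
\end{tabular}
\end{center}
Since $n>m$, the series $a(\gamma)-1$ and $a'(\gamma)-1$ have the same leading term. The leading term of $c(\gamma)-1$ and of
$c'(\gamma)-1$ is three times as large.

Consider the four vertices of a rhombus,
\[ Q=\{(0,0),\ (12b,4b),\ (-12b,4b),\ (0,8b)\}. \]
Among the translates of $Q$ by $\Lambda$, choose one whose latest point is as early as possible. Translate the paving so that this
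point is $0$. We obtain a contradiction by finding a translate of $Q$ all of whose points precede $0$. Replacing $(a,a')$ by
$(-a,-a')$ if necessary, we may assume that $0$ is the bottom vertex or the left vertex.

\subsubsection{$0$ is the Bottom Vertex}

Here $(\pm12b,4b)\prec0$ and $(0,8b)\prec0$. By Lemma \ref{interval}, the midpoints $(\pm6b,6b)$ of the upper
edges precede $0$. These points are $6bc^\vee$ and $6bc'^\vee$, and $6b\le m$. Apply \eqref{rectangle} to $4ba^\vee$ and $6bc'^\vee$, and
then to $4ba'^\vee$ and $6bc^\vee$. This gives $(\pm6b,10b)\prec0$. By Lemma \ref{interval} again,
\[ 5b\,\sigma^\vee=(0,10b)\prec0 . \]

Now take $\alpha=a$, $\alpha'=\sigma$, $j=4b$ and $j'=5b$, so that $\delta=c$ and $j+j'>m$. By \eqref{w},
$w\in-pq(1+\pi\ri)$, so $w+2pq$ has pole order exactly $9b$. Use \eqref{rows} with $(\omega_1,\omega_2)=(\alpha,\alpha-\alpha')=(a,-a')$.
We get $a(\mu)=9b$ and, from the minor $p^3$, $\beta(\mu)=12b$. Since $2a=\beta+\sigma$, this says that $(12b,6b)\prec0$.

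Exchanging $a$ and $a'$ gives $(-12b,6b)\prec0$. Finally $(0,2b)\prec0$ by Lemma \ref{interval}. So all four points of $Q+(0,2b)$ precede $0$.

\subsubsection{$0$ is the Left Vertex}

Here $(12b,\pm4b)\prec0$. Take $\alpha=a$, $\alpha'=-a'$ and $j=j'=4b$, so that $\delta=\beta$, $\alpha-\alpha'=\sigma$ and
$j+j'>m$. By \eqref{w}, $w$ has pole order
\[ h=8b+n-m>12b . \]
Three applications of \eqref{rows} give the following points $\mu\prec0$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$(\omega_1,\omega_2)$&$\omega_1(\mu)$&$(\omega_1+\omega_2)(\mu)$&$\mu$\\ \hline
$(\alpha,\alpha')$&$h$&$2h$&$(2h,0)$\\ \hline
$(\alpha-\alpha',\alpha)$&$4b$&$h$&$(2h-12b,4b)$\\ \hline
$(\alpha'-\alpha,\alpha')$&$4b$&$h$&$(2h-12b,-4b)$\\ \hline
\end{tabular}
\end{center}
The point $(2h-24b,0)$ lies strictly between $0$ and $(2h,0)$, so it also precedes $0$. These four points form a translate of $Q$.
This contradiction proves Theorem~\ref{thmB}. \qed

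\section{Homological Considerations}

This section proves Theorem \ref{thmC}.

\subsection{A Consequence of Even Homology}

Let $S=H_T^*(\mathrm{pt},\CC)$, and regard the roots as linear elements of $S$. The next lemma follows
\cite{GKM04,Kiv20,Tur23}.

\begin{lemma}\label{free}
If $X^\gamma$ has no odd homology, then the ideal
\[ J=\bigcap_{\alpha>0}(\alpha,\,1-e^{\alpha^\vee})^{r(\alpha)}\subset S[\Lambda] \]
is a free $S$-module.
\end{lemma}

\begin{proof}
Let $H$ be the direct limit of the equivariant Borel--Moore homology of the $T$-stable projective subvarieties of $X^\gamma$.
The spectral sequence $S\otimes H_*(X^\gamma)\Rightarrow H$ degenerates by parity, so $H$ is free. Hence $H$ is the intersection of its
localizations $H_\pp$ at the primes of height one.

By the localization theorem \cite{Bri00}, all the $H_\pp$ lie in $\mathrm{Frac}(S)[\Lambda]$, and
$H_\pp=S_\pp[\Lambda]$ unless $\pp=(\alpha)$ for a root $\alpha$. In that case $H_\pp$ comes from the $T_\alpha$-fixed locus. It is
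therefore generated by the classes \eqref{class} with $d\le r(\alpha)$, which gives
$\alpha^{r(\alpha)}H_\pp=(\alpha,1-e^{\alpha^\vee})^{r(\alpha)}S_\pp[\Lambda]$.

The quotient of $S[\Lambda]$ by $(\alpha,1-e^{\alpha^\vee})^{r(\alpha)}$ is filtered by free $S/(\alpha)$-modules, so it embeds in its
localization at $(\alpha)$. It follows that $\bigl(\prod_{\alpha>0}\alpha^{r(\alpha)}\bigr)H=J$.
\end{proof}

Put $n=6,3,4$ in cases (A), (B), (D) respectively. Let $V=(\CC^2)^n$, with coordinates $v_i=(x_i,y_i)$. For $\alpha\in\Psi$ let
$\pp_\alpha=(\alpha(x),\alpha(y))\subset\CC[V]$, and let $V_\alpha$ be its zero set. Define
\[ J_N=\bigcap_{\alpha\in\Psi}\pp_\alpha^{\,r(\alpha)} . \]

Complete $S[\Lambda]$ at a point $(0,t)$, where $t$ is an element of the dual torus on which exactly the coroots of $\Psi$ are trivial.
Use logarithmic coordinates near $t$, and identify each coroot with a multiple of its root. Then $J$ becomes the completion of $J_N$,
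up to adding or removing variables on which no root of $\Psi$ depends.

So if $X^\gamma$ has no odd homology, then $x_1,\dots,x_n$ is a regular sequence on the graded module $J_N$, and $J_N$ is
free over $\CC[x]$. We show that this fails for large $N$.

\subsection{A Blow-up of $V$}

Let $(\xi,\eta)$ be coordinates on $\CC^2$. Let $E\subset\CC[\xi,\eta]$ consist of all polynomials in case (A), the odd ones in case (B), and the
even ones in case (D). It is a coherent sheaf on a surface $\Sigma$, which is $\CC^2$ in case (A) and the quadric cone
$\CC^2/\pm1$ otherwise. Define
\[ I_0=\bigl(\det(f_i(v_j)):f_1,\dots,f_n\in E\bigr),\qquad I=I_0\prod_{\beta\in B}\pp_\beta . \]
Let $V'$ be the set of points lying on at least two distinct $V_\alpha$.

Away from all the $V_\alpha$, evaluation $E\to\CC^n$ is onto, so $I_0$ is the unit ideal there. At a point of exactly one $V_\alpha$ we have
$I_0=\pp_\alpha$ locally. Indeed every determinant vanishes on $V_\alpha$, and by prescribing the $1$-jets of the $f_i$ at the points $v_j$ we obtain
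determinants with differentials $\alpha(x)$ and $\alpha(y)$. Thus
\begin{equation}\label{generic}
J_N=I^N\quad\text{on } V\setminus V'.
\end{equation}

A point outside all the $V_\alpha$ gives a quotient of $E$ of length $n$, and a \emph{direction} $[\beta(x):\beta(y)]$ for each $\beta\in B$. Let
\[ M\subset V\times\mathrm{Quot}^n(E)\times(\PP^1)^B \]
be the closure of the resulting graph. The ideal $I_0\ri_M$ is the image of the determinant of the tautological bundle. So
$\mathcal{L}=I\ri_M$ is invertible. The elements of $I$ separate the points of $M$ as sections of $\mathcal L$, since they include all products of
Pl\"ucker coordinates, coordinates on the lines $\PP^1$, and functions on $V$.

\begin{lemma}\label{small}
The preimage of $V'$ has codimension at least two in $M$.
\end{lemma}

\begin{proof}
Given a point of $V$, group the indices into clusters according to the image of $v_i$ in $\Sigma$. The quotients of $E$ over this point
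split by support. So the fiber of $M$ embeds in a product with one factor for each cluster. For a cluster of size $c$, the factor records a
punctual quotient of length $c$, and the directions of those $\beta\in B$ that belong to the cluster and vanish at the point.

Let $s$ be the rank of the system of vanishing roots that belong to the cluster. The points with the same vanishing roots have codimension
$2\sum s$ in $V$, and $\sum s\ge2$ on $V'$. It thus suffices to bound the dimension of each factor by $s$ when $s\le1$, and by $2s-2$ when $s\ge2$.

\emph{A smooth point of $\Sigma$.} Here $s=c-1$. By Brian\c con's theorem \cite{Bri77}, the punctual Hilbert scheme of length $c$ is irreducible
of dimension $c-1$, and the curvilinear subschemes form a dense open set. The directions are tangent to the subscheme, so a curvilinear subscheme determines them.
The other subschemes contribute at most $c-2+j$, where $j\le\min(2,c/2)$ is the number of directions. The dimension is therefore
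at most $c-1$ for $c\le3$, and at most $c\le2s-2$ for $c\ge4$.

\emph{The vertex, case} (B). Here $s=c$. The direction of $v_1$ is a further quotient of length one, so a cyclic quotient determines it. Up to exchanging
$\xi$ and $\eta$, a cyclic quotient is defined by $\xi^{2c+1}$ and $\eta-t_1\xi-t_2\xi^3-\dots-t_c\xi^{2c-1}$, which gives $c$ parameters.
For $c=2$ there is a single non-cyclic quotient. For $c=3$ the non-cyclic quotients form the $\PP^3$ of hyperplanes in the space of cubic forms.
With the direction included, the dimensions for $c=1,2,3$ are at most $1,2,4$.

\emph{The vertex, case} (D). For $c=1$ the factor is a point and $s=0$. Otherwise $s=c$. For $c=2$ the subscheme is a point of
$\PP(\mathrm{Sym}^2\CC^2)$. If the cluster is $\{1,2\}$, this point is the limit of $(v_1-v_2)(v_1+v_2)$, so the direction is one of its two linear factors.
The dimension is at most $2$.

For $c=3,4$, the curvilinear subschemes of $\CC^3$ at the origin form an irreducible variety of dimension $2c-2$, and not all of them
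lie on the cone. The other subschemes have Hilbert functions $(1,2)$, $(1,3)$ or $(1,2,1)$, and form families of dimensions $2$, $0$ and $5$. So the subschemes
contribute at most $2c-3$, and the direction adds at most one.
\end{proof}

\begin{lemma}\label{large}
The locus $x=0$ in $M$ has dimension at least $n+1$.
\end{lemma}

\begin{proof}
Put the points on a shrinking hyperbola, $v_i=\varepsilon(t_i,t_i^{-1})$ with $t_i$ general, and let $\varepsilon\to0$. They satisfy
$\xi\eta=\varepsilon^2$. They also annihilate $\xi^{-3}\prod(\xi-\varepsilon t_i)$ in case (A), and $\xi^{-n}\prod(\xi^2-\varepsilon^2t_i^2)$ in the other
cases. These become polynomials when $\xi^{-1}$ is replaced by $\eta/\varepsilon^2$. So the limiting submodule of $E$ contains the submodule in the table.
The two are equal because both have colength $n$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Case&Limiting submodule&$\kappa$&Slopes of the directions\\ \hline
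(A)&$(\xi\eta,\ \xi^3+\kappa\eta^3)$&$\prod t_i$&$-1/(t_1t_2),\ -1/(t_3t_4)$\\ \hline
(B)&$(\xi^2\eta,\ \xi\eta^2,\ \xi^3-\kappa\eta^3)$&$\prod t_i^2$&$1/t_1^2$\\ \hline
(D)&$(\xi\eta,\ \xi^4+\kappa\eta^4)$&$\prod t_i^2$&$-1/(t_1t_2)$\\ \hline
\end{tabular}
\end{center}
In each case $\kappa$ and the slopes are independent parameters.

Next move the points by $\eta\mapsto\eta+\tau\xi^2$ in case (A), and by $\eta\mapsto\eta+\tau\xi^3$ in case (D). This keeps $\kappa$ and the slopes, and it
replaces $\xi\eta$ by $\xi\eta-\tau\xi^3$ or $\xi\eta-\tau\xi^4$. The new submodule determines $\tau$.

Then apply a two-parameter family of linear maps taking the axes to a general pair of lines. The submodule determines this pair. It is cut out by the unique
quadratic initial form in cases (A) and (D), and by the unique quadratic form whose cubic multiples lie in the submodule in case (B).
Finally, in case (A) translate all the points in the $\eta$ direction.

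We obtain families of dimensions $3+1+2+1=7$, $2+2=4$ and $2+1+2=5$ in cases (A), (B) and (D), and $x=0$ on all of them.
\end{proof}

\subsection{Counting Generators}

Let $\widetilde M$ be the normalization of $M$. By \eqref{generic} and Lemma \ref{small}, every element of $J_N$ is a section of $\mathcal{L}^N$ on
$\widetilde M$. By Lemma \ref{large} there is an irreducible $Z\subset\widetilde M$ of dimension $n+1$ on which $x=0$. The restriction map
$J_N\to H^0(Z,\mathcal{L}^N)$ kills $(x)J_N$.

Fix $e$ so large that the space $W$ of elements of $I$ of degree at most $e$ generates $\mathcal L$ and separates the points of $M$.
The image of $Z$ in $\PP(W^*)$ has dimension $n+1$. So the products of $N$ elements of $W$ span a subspace of $H^0(Z,\mathcal L^N)$ of dimension at least
$\binom{N+n+1}{n+1}$. These products lie in $J_N$. Hence $J_N$ has that many homogeneous elements of degree at most $eN$ that are linearly independent modulo $(x)J_N$.

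If $J_N$ were free over $\CC[x]$, these elements would be linearly independent over $\CC[x]$. Multiplying them by the monomials in $x$ of degree at most $N$ would give
\[ \binom{N+n}{n}\binom{N+n+1}{n+1}\le\binom{(e+1)N+2n}{2n}. \]
The left side has degree $2n+1$ in $N$, and the right side has degree $2n$. So $J_N$ is not free for large $N$, which proves Theorem \ref{thmC}. \qed

\end{document}
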